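\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
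\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ev}{ev}

\title{Reed--Solomon Codes Match Random Linear Codes\\
under Arbitrary Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General reductions from random linear codes (RLCs) to Reed--Solomon codes have so far required the constraints on a witness to act on each coordinate separately. We remove this requirement. Call a $b$-local property \emph{linear} if its failure is witnessed by $b$ codewords that solve a linear system from a given family, where an equation may involve any coordinates. We prove that, once the constant words are accounted for, random Reed--Solomon codes inherit these properties from RLCs. The loss is $O(b^2)$ dimensions when the field is large compared with the family. For families of $2^{O(n)}$ systems, a loss of $\eps n$ dimensions allows fields of size $O(n)$, and algebraic geometry codes allow fields of constant size. This answers a question of Kumar, Li, Mosheiff, and Shavit. The corresponding statement for quadratic equations is false.

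We also remove the randomness. For fixed $b$ and $\eps$, we construct in deterministic polynomial time one generalized Reed--Solomon code, over an extension of $\F_q$ of polynomial degree, that satisfies \emph{every} linear $b$-local property defined over $\F_q$ whose RLC threshold exceeds the code's dimension by $\eps n$.

The results cover list decoding from insertions, deletions, permutations, and rank errors. Both proofs rest on a rigidity argument: a canonical subspace that survives the motion of any few evaluation points must be constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Many guarantees now known for structured codes were first proved for random linear codes. The theory of \emph{local properties} explains why they carry over. A decreasing property of codes is \emph{$b$-local} if every code that fails it has at most $b$ codewords certifying the failure. The standard example is list-decodability with list size $L$, whose failure is certified by $L+1$ codewords near a common word.

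Let $C_k$ be a uniformly random $k$-dimensional subspace of $\F_q^n$, called a \emph{random linear code (RLC)}. The \emph{threshold} of a decreasing property $\cP$ is
\[
k^*(\cP):=\min\{k:\Pr[C_k\in\cP]\le\tfrac12\}.
\]
A \emph{reduction} shows that another family of codes satisfies $\cP$ at dimensions close to $k^*(\cP)$, for a whole class of properties at once. The first such reduction, to LDPC codes, is due to Mosheiff, Resch, Ron-Zewi, Silas, and Wootters~\cite{MRRSW20}. Kumar, Li, Mosheiff, and Shavit~\cite{KLMS26} recently gave a reduction for all local properties. It applies to every ensemble that contains each small subspace no more often than an RLC does.

Reed--Solomon codes do not meet this condition, because there are too few of them. For these codes, Levi, Mosheiff, and Shagrithaya~\cite{LMS25} proved a reduction for \emph{local coordinate-wise linear (LCL)} properties, in which each equation on a witness involves a single coordinate. Their theorem generalizes earlier results on list decoding~\cite{BGM23,GZ23,AGL24}. It has been sharpened~\cite{GGSW26} and extended to algebraic geometry codes~\cite{YZ26}. The explicit constructions of~\cite{BCDZ26,JS26} also concern LCL properties.

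Equations that link different coordinates have been treated one problem at a time. Examples are unique decoding from insertions and deletions~\cite{CGLZ25,VHT26}, and from permutations followed by insertions and deletions~\cite{ZSZG26}. The authors of~\cite{KLMS26} asked for a reduction to random Reed--Solomon codes that covers natural classes of such properties, naming insertion--deletion list decoding as a target.

\subsection{Our Contribution}

We give a reduction for arbitrary linear equations. They may be dense, have any coefficients, and link any coordinates of any of the $b$ codewords. Theorem~\ref{thm:main} applies to Reed--Solomon codes with random evaluation points in every characteristic, and to one-point algebraic geometry codes on every curve. Example~\ref{ex:quadratic} shows that the restriction to equations of degree one is necessary.

Our second result is deterministic. Theorem~\ref{thm:explicit} gives a single generalized Reed--Solomon code, computable in polynomial time, that comes within $\eps n$ dimensions of the RLC threshold for all linear $b$-local properties defined over the base field. The construction does not depend on the property, and the number of linear systems is unrestricted.

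All our guarantees are combinatorial: we give no decoding algorithms. The field in the deterministic construction is exponentially large, although its elements have polynomial length.

\subsection{Linear Local Properties and Their Thresholds}

A \emph{system} of width $b$ is a subspace $T\le\F_q^{n\times b}$. We view it as the solution set of homogeneous linear equations in the entries of $b$ words. A code \emph{contains} a matrix $X$ if it contains every column of $X$. We write $\row(X)\le\F_q^b$ for the row space.

\begin{definition}[Linear local properties]\label{def:linear}
Let $\cF$ be a family of systems of width $b$, and let $\cU$ be an upward-closed family of nonzero subspaces of $\F_q^b$. A \emph{witness} is a matrix $X$ that lies in some $T\in\cF$ and has $\row(X)\in\cU$. The property of containing no witness is a \emph{linear $b$-local property}. We assume throughout that a witness exists.
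\end{definition}

The family $\cU$ expresses nondegeneracy. It can require the columns to be pairwise distinct, or linearly independent, or not all zero. LCL properties are the case in which each $T$ is a direct sum of subspaces of the individual rows.

For insertion--deletion list decoding, fix an alignment of each of $L+1$ codewords with an unknown received word. The matrices for which such a received word exists form a system. If the received word has length $O(n)$, there are $2^{O(Ln)}$ choices of alignments.

Every $b$-local property becomes linear if we use a separate system for each witness, at the price of up to $q^{nb}$ systems. The content of the definition therefore lies in the size of $\cF$, or in the field over which its systems are defined.

For $W\le\F_q^b$, put $T_W:=\{X\in T:\row(X)\le W\}$. Define
\begin{equation}\label{eq:kappa}
\kappa(\cP):=\min_{T\in\cF,\ U\in\cU}\ \max_{W<U}
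\left(n-\frac{\dim T_U-\dim T_W}{\dim U-\dim W}\right).
\end{equation}
For LCL properties, this is the formula of~\cite{LMS25}. The threshold theorem of~\cite{KLMS26} shows that it remains valid in our setting.

\begin{proposition}[Threshold formula]\label{prop:formula}
Every linear $b$-local property satisfies
\[
\kappa(\cP)-b-3-\log_q|\cF|\le k^*(\cP)\le\kappa(\cP)+3b+3.
\]
\end{proposition}

We prove this in Section~\ref{sec:formula}.

\subsection{Our Reduction: Reed--Solomon and Algebraic Geometry Codes}

Let $E$ be the space of polynomials over $\F_q$ of degree less than $k$, and let $\Omega\subseteq\F_q$ have size $N\ge n$. Sample $P_1,\ldots,P_n$ from $\Omega$ uniformly without replacement. The \emph{random Reed--Solomon code} is
\[
C:=\{(f(P_1),\ldots,f(P_n)):f\in E\}.
\]
More generally, let $\cX$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$, with a rational point $P_\infty$. We may take $E$ to be the Riemann--Roch space $\cL((k-1)P_\infty)$ and $\Omega$ to be any set of $N\ge n$ other rational points. For $k\le n$, the resulting \emph{one-point algebraic geometry code} has dimension between $k-g$ and $k$. Reed--Solomon codes are the case $g=0$.

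Each of these codes contains the all-ones word $\one$, and a linear system can detect this. There are two ways to make the comparison with RLCs fair, and we treat both. First, we can add $\one$ to the RLC. Say that a code $D$ satisfies $\cP^{\one}$ if $D+\langle\one\rangle$ satisfies $\cP$. Second, we can remove $\one$ from $C$. Fix a complement $E^\circ$ of the constants in $E$, and let $C^\circ<C$ be its evaluation code.

\begin{theorem}[Reduction to evaluation codes]\label{thm:main}
Let $\cP$ be a linear $b$-local property with family $\cF$. Let $1\le k,s\le n$ be integers, and put
\[
\pi:=e^{n^2/N}\binom ns\left(\frac{bk}{N}\right)^s.
\]
\begin{enumerate}
\item If $k\le k^*(\cP^{\one})-b(s+b+4)-3$, then $\Pr[C\notin\cP]\le|\cF|\,\pi$.
\item If $k\le\kappa(\cP)-b(s+b+1)$, then $\Pr[C^\circ\notin\cP]\le|\cF|\,\pi$.
\item If $k\ge\kappa(\cP)+b(s+g+b^2+b+2)$, then $\Pr[C\in\cP]\le\Pr[C^\circ\in\cP]\le q^b\pi$.
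\end{enumerate}
\end{theorem}

Part~1 transfers every linear local guarantee from random codes containing $\one$ to ordinary Reed--Solomon codes. Parts~2 and~3 show that $C^\circ$ has its threshold where RLCs do. They also cover random \emph{generalized} Reed--Solomon codes, whose coordinates are scaled by independent uniform nonzero multipliers.\footnote{Take $\Omega=\F_q\setminus\{0\}$ and $E^\circ=\{f:f(0)=0\}$. Then $C^\circ$ is a Reed--Solomon code with coordinate $i$ scaled by $P_i$. Scaling the rows of all systems does not change $\kappa$, so we may condition on further random multipliers.}

With $s=1$, the transfer loses $O(b^2)$ dimensions and succeeds once $N$ is much larger than $bn^2|\cF|$. For smaller fields, fix $b,c,\eps$, suppose that $|\cF|\le2^{cn}$, and take $s=\lfloor\eps n/(2b)\rfloor$. Since $\pi\le(2e)^n(bn/N)^s$, we have $|\cF|\pi\le2^{-n}$ whenever $N$ is a large enough constant multiple of $n$. Thus, Reed--Solomon codes over fields of size $O(n)$ lose at most $\eps$ in rate. The curves of Garcia and Stichtenoth~\cite{GS95} have $N/g\to\sqrt q-1$ for square $q$. They give the same conclusion over a field of constant size, for infinitely many $n$.

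\begin{example}[Quadratic equations]\label{ex:quadratic}
Consider the property of having no linearly independent codewords $x,y,z$ with $x_iz_i=y_i^2$ for all $i$. These equations have $q^{2n}$ solutions, so an RLC of dimension $k\le n/3-1$ has the property with probability at least $1-q^{-3}$. Every generalized Reed--Solomon code of dimension at least three fails it, as the first three monomials show. Hence neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:explicit} below extends even to a single quadratic system.
\end{example}

\paragraph{Proof idea.}
The proof in~\cite{LMS25} reveals one evaluation point at a time and tracks the span of the solutions over a rational function field. We also use such a span, but we treat all points $\alpha_1,\ldots,\alpha_n$ as indeterminates and study the \emph{dual} solutions. These are the matrices $Y$ orthogonal both to $T$ and to every matrix in the code. We encode $Y$ as the vector of rational functions $\sum_iY_i/(x-\alpha_i)$.

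Some canonical subspace, taken over the rational functions in $x$, contains all but a bounded number of dimensions of dual solutions. It is a step in a filtration of Harder--Narasimhan type~\cite{HN75}. Moving one point $\alpha_i$ affects at most $b$ dimensions of dual solutions, which is too few to move this subspace. It is therefore independent of all the points. Translating all the points has the same effect as translating $x$, so it is independent of $x$ as well. Thus, it is one of the constant subspaces that~\eqref{eq:kappa} already accounts for.

Next, we differentiate a solution $f$ with respect to $\alpha_i$. This shows that $f'$ is orthogonal to every dual solution, in the manner of the Petri map of Brill--Noether theory. Below the threshold, a dimension count forces the canonical subspace to be everything, and so $f$ is constant. Section~\ref{sec:generic} gives this argument, and Section~\ref{sec:finite} passes to finite fields.

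\subsection{One Explicit Code for All Linear Local Properties}

Let $\F_Q$ be an extension of $\F_q$. A linear local property of codes in $\F_Q^n$ is \emph{defined over $\F_q$} if each of its systems is given by equations with coefficients in $\F_q$. List decoding and list recovery in the Hamming metric are defined over the prime field, as is list decoding from insertions, deletions, and permutations.

\begin{theorem}[Explicit construction]\label{thm:explicit}
Fix $b\ge1$ and $\eps>0$. Given a prime power $q$, a sufficiently large $n$, and $1\le k\le(1-\eps)n$, a deterministic algorithm running in time $\mathrm{poly}(n,q)$ outputs a generalized Reed--Solomon code of dimension $k$ in $\F_Q^n$, where $Q=q^{\mathrm{poly}(n)}$. This code satisfies every linear $b$-local property $\cP$ that is defined over $\F_q$ and has $\kappa(\cP)\ge k+\eps n$.
\end{theorem}

By Proposition~\ref{prop:formula}, it suffices that $k^*(\cP)\ge k+\eps n+3b+3$. The degrees of the polynomials depend on $b$ and $\eps$. Some restriction on the coefficients is unavoidable, since a code is itself a system of width one. For deterministic Reed--Solomon codes designed for Hamming list decoding, see~\cite{CGGGRZ26}.

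The parity-check matrix is a Cauchy matrix whose points lie on $O_{b,\eps}(1)$ geometric progressions. For $b=1$, the theorem amounts to a lossless rank extractor, which the folded Wronskians of~\cite{FS12,GK16} provide. For larger $b$, we run the rigidity argument over a ring of difference operators and move an entire progression at a time. The proof is in Section~\ref{sec:explicit}.

\subsection{Applications Beyond Coordinate-Wise Constraints}

We give two applications in which the threshold can be bounded directly. The first concerns channels that may misalign or mix the coordinates. A \emph{linear channel} with output length $n'$ is a finite family $\cA$ of pairs of matrices $(A,A')$. A word $c\in\F_q^n$ is \emph{consistent} with $y\in\F_q^{n'}$ if $Ac=A'y$ for some pair in $\cA$.

\begin{corollary}[List decoding on linear channels]\label{cor:channel}
Suppose that $\operatorname{rank}A\ge\tau n$ for every $(A,A')\in\cA$. In the setting of Theorem~\ref{thm:main}, let $k\le\tau n-n'/b-b(s+b+1)$. With probability at least $1-|\cA|^b\pi$, for every $y$, the codewords of $C$ consistent with $y$ span a space of dimension at most $b$.
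\end{corollary}

For $\delta n$ deletions and $\gamma n$ insertions, the matrices select subsequences. After padding the received word, we have $\tau=1-\delta$, $n'\le(1+\gamma)n$, and $|\cA|\le2^{n+n'}$. Take $b=\lceil2(1+\gamma)/\eps\rceil$ and $s=\lfloor\eps n/(4b)\rfloor$. Random Reed--Solomon codes of rate $1-\delta-\eps$, over fields of size $O_{\gamma,\eps}(n)$, are then list-decodable with polynomial list size $q^b$. Deleting the last $\delta n$ symbols shows that the rate cannot exceed $1-\delta$ asymptotically. If the channel may also permute the symbols, then $|\cA|=n^{O(n)}$ and fields of polynomial size suffice.

The second application concerns additive errors drawn from a union of subspaces. This includes Hamming, burst, rank, and sum-rank errors.

\begin{corollary}[Errors from a union of subspaces]\label{cor:subspace}
Let $\cE$ be a union of subspaces of dimension at most $\rho n$. The property $\cP$ that every translate of $\cE$ contains at most $L$ codewords is linear and $L$-local, and
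\[
\kappa(\cP)\ge n-\frac{L+1}{L}\rho n-L-3.
\]
Consequently, for $b=L$ and rate $R$, the code of Theorem~\ref{thm:explicit} has list size at most $L$ against every such $\cE$ whose subspaces are defined over $\F_q$, provided that $\rho\le\frac{L}{L+1}(1-R-2\eps)$ and $n$ is sufficiently large.
\end{corollary}

A vector in $\F_Q^n$ has rank at most $\rho n$ over $\F_q$ exactly when it lies in a subspace of dimension at most $\rho n$ defined over $\F_q$. One code therefore approaches the generalized Singleton bound in the rank metric and in all the other models at once. For random Gabidulin codes, see~\cite{GXYZ24}. The explicit rank-metric codes of~\cite{GWX16} use a much smaller extension and are efficiently decodable, but have larger list bounds. We prove the two corollaries in Appendices~\ref{app:channel} and~\ref{app:subspace}.

\subsection{Open Problems}

\paragraph{Smaller explicit codes.}
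Can the extension degree in Theorem~\ref{thm:explicit} be reduced to $O_{b,\eps}(n)$? Can the code be an ordinary Reed--Solomon code, with $\cP^{\one}$ as the benchmark?

\paragraph{The optimal loss.}
Over large fields, our reduction loses $O(b^2)$ dimensions, while the reductions of~\cite{KLMS26} lose $O(b)$. Does $O(b)$ suffice for Reed--Solomon codes?

\section{Proof of the Threshold Formula}\label{sec:formula}

We first split each system into a part that RLCs solve and a quotient that they avoid. The later sections then need only handle the quotient. We use the following standard fact several times. It holds because the reduced row-echelon basis is unique.

\begin{fact}[Descent]\label{fact:descent}
If a group of automorphisms of a field $F$ preserves a subspace of $F^m$, then that subspace has a basis with entries in the fixed field.
\end{fact}

For real $r\ge0$, call a system $T$ \emph{$r$-thin} if $\dim T_V\le r\dim V$ for every $V$. For $W\le\F_q^b$, choose a $b\times(b-\dim W)$ matrix $B$ with left kernel $W$, and define the \emph{quotient system}
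\[
T/W:=\{XB:X\in T\}.
\]
It has dimension $\dim T-\dim T_W$. The \emph{$r$-core} of $T$ is a subspace $W$ of least dimension among the maximizers of $\dim T_W-r\dim W$.

\begin{lemma}[Cores]\label{lem:core}
The $r$-core $W$ of $T$ is unique and has the following properties.
\begin{enumerate}
\item The system $T/W$ is $r$-thin.
\item Every $V<W$ satisfies $\dim T_W-\dim T_V>r(\dim W-\dim V)$.
\item Extending scalars to a finite or algebraically closed extension of $\F_q$ does not change the core. In particular, it preserves $r$-thinness.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T_V+T_W\le T_{V+W}$ and $T_V\cap T_W=T_{V\cap W}$, we have
\begin{equation}\label{eq:supermodular}
\dim T_{V+W}+\dim T_{V\cap W}\ge\dim T_V+\dim T_W.
\end{equation}
The maximizers are thus closed under intersection, which proves uniqueness. For $V\ge W$, the matrices of $T/W$ with rows in $VB$ form a space of dimension $\dim T_V-\dim T_W$. Part~1 now follows from maximality, and Part~2 from the minimality of $\dim W$. By uniqueness, the core over the extension is preserved by all automorphisms fixing $\F_q$. Fact~\ref{fact:descent} shows that it is defined over $\F_q$. Finally, $T$ is $r$-thin exactly when its $r$-core is zero.
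\end{proof}

Write $\kappa:=\kappa(\cP)$, and let $W$ be the $(n-\kappa)$-core of some $T\in\cF$. Part~2 and~\eqref{eq:kappa} give $W\notin\cU$. Since $\cU$ is upward-closed, we obtain the following statement:
\begin{equation}\label{eq:quotient}
\text{every witness in $T$ has nonzero image in the $(n-\kappa)$-thin system $T/W$.}
\end{equation}
A linear code that contains the witness also contains this image.

\begin{lemma}[RLCs avoid thin systems]\label{lem:first}
Let $T$ be $r$-thin of width at most $b$. If $t\ge1$ and $k\le n-r-b-t$, then $C_k$ contains a nonzero member of $T$ with probability at most $2q^{-t}$.
\end{lemma}

\begin{proof}
There are at most $q^{ba}$ row spaces of dimension $a$, and each belongs to at most $q^{ra}$ members of $T$. A matrix of rank $a$ lies in $C_k$ with probability at most $q^{-(n-k)a}$. The union bound is at most $\sum_{a\ge1}q^{-ta}\le2q^{-t}$.
\end{proof}

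For the opposite direction, we combine the threshold characterization of~\cite{KLMS26} with that paper's proposition on common projections and arbitrary covers. Together, they give the following statement.

\begin{fact}[\cite{KLMS26}]\label{fact:klms}
Let $\cP$ be a nontrivial decreasing $b$-local property, where $b\le n$, and let $k\ge0$ be an integer. Let $Z\in\F_q^{n\times b}$ be a random matrix whose column space fails $\cP$ with probability at least $1/2$. Suppose that $\Pr[ZB=Y]\le q^{-(n-k)a}$ for all $1\le a\le b$ and all $B\in\F_q^{b\times a}$ and $Y\in\F_q^{n\times a}$ of rank $a$. Then $k^*(\cP)\le k+3b+2$.
\end{fact}

\begin{lemma}[RLCs solve the core]\label{lem:second}
Let $0\le k\le n$ be an integer, and let $W$ be the $(n-k)$-core of some $T\in\cF$.
\begin{enumerate}
\item If $W\in\cU$, then $k^*(\cP)\le k+3b+2$.
\item If some witness $X\in T$ has all its rows in one coset $v+W$, then $k^*(\cP^{\one})\le k+3b+2$.
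\end{enumerate}
\end{lemma}

\begin{proof}
Put $r:=n-k$. We may assume that $r>3b+2$. In Part~1, set $X:=0$ and $v:=0$. In both parts, $W+\langle v\rangle\in\cU$. Sample $Z$ uniformly from the affine space $X-\one v+T_W$, whose members have rows in $W$.

Let $B\in\F_q^{b\times a}$. If $B$ does not map $W$ onto $\F_q^a$, then $ZB$ has rank less than $a$. Otherwise, let $V$ be its kernel on $W$. Then $ZB$ is uniform on an affine space of dimension $\dim T_W-\dim T_V\ge ra$. This verifies the last hypothesis of Fact~\ref{fact:klms}.

If the rows of $Z$ do not affinely span $W$, some nonzero functional on $W$ is constant on them. By the case $a=1$, this has probability at most $\frac{q^b-1}{q-1}\cdot q\cdot q^{-r}\le\frac12$. If they do, then $Z+\one v\in T$ has row space $W+\langle v\rangle$ and is a witness. Thus, with probability at least $1/2$, the code $\col(Z)$ fails $\cP$ in Part~1 and fails $\cP^{\one}$ in Part~2. Both properties are $b$-local. If the zero code fails the relevant property, its threshold is zero. Otherwise, Fact~\ref{fact:klms} applies.
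\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
For the lower bound, apply~\eqref{eq:quotient} and Lemma~\ref{lem:first} to each $T\in\cF$, with $t=3+\log_q|\cF|$. For $k\le\kappa-b-t$, the code $C_k$ fails $\cP$ with probability at most $1/4$.

For the upper bound, let $T$ and $U$ attain the minimum in~\eqref{eq:kappa}, and put $k:=\lfloor\kappa\rfloor+1$. We may assume that $k\le n$. Let $W$ be the $(n-k)$-core of $T$. If $U\not\le W$, then~\eqref{eq:supermodular} gives
\[
\dim T_{U+W}-\dim T_W\ge\dim T_U-\dim T_{U\cap W}>(n-k)\bigl(\dim(U+W)-\dim W\bigr),
\]
which contradicts maximality. Hence $W\ge U$ belongs to $\cU$, and Lemma~\ref{lem:second} applies.
\end{proof}

\section{Reed--Solomon Codes with Generic Evaluation Points}\label{sec:generic}

Let $\alpha_1,\ldots,\alpha_n$ be indeterminates, and put
\[
\K:=\overline{\F}_q(\alpha_1,\ldots,\alpha_n),\qquad\LL:=\K(x).
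\]
Fix a system $T\le\F_q^{n\times b}$ and an integer $k\ge1$. For $f\in\K[x]^b$, let $\ev(f)$ be the matrix with rows $f(\alpha_1),\ldots,f(\alpha_n)$. The space of \emph{generic solutions} is
\[
\cS(T):=\{f\in\K[x]^b:\deg f<k,\ \ev(f)\in T\otimes\K\}.
\]
Write $h_k(T)$ for its dimension over $\K$. We call $f$ \emph{constant} if it does not involve $x$.

\begin{theorem}[Generic solutions]\label{thm:generic}
Every system $T$ of width $b$ satisfies
\[
h_k(T)\le\max_{W\le\F_q^b}\bigl(\dim T_W-(n-k)\dim W\bigr)+b^3+b^2+b.
\]
If $T$ is $r$-thin and $k\le n-r-b(b+2)$, then every generic solution is constant.
\end{theorem}

We pair matrices by $\langle X,Y\rangle=\sum_i\langle X_i,Y_i\rangle$, where $X_i$ denotes row $i$. For $Y\in\K^{n\times b}$, put
\begin{equation}\label{eq:omega}
\omega_Y:=\sum_{i=1}^n\frac{Y_i}{x-\alpha_i}\in\LL^b.
\end{equation}
The residues of $\omega_Y$ determine $Y$. The $\K$-space of \emph{dual solutions} is
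\[
\cG(T):=\Bigl\{\omega_Y:Y\in T^\perp\otimes\K,\ \sum_i\alpha_i^jY_i=0\text{ for }0\le j<k\Bigr\}.
\]
The evaluation map from $b$-tuples of polynomials of degree less than $k$ to $\K^{n\times b}/(T\otimes\K)$ has kernel $\cS(T)$, and its cokernel is dual to $\cG(T)$. Therefore,
\begin{equation}\label{eq:index}
h_k(T)-\dim_\K\cG(T)=\dim T-(n-k)b.
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
There is a subspace $U\le\F_q^b$ such that $\cG(T)\cap(U\otimes\LL)$ spans $U\otimes\LL$ over $\LL$ and has codimension at most $b(b+1)(b-\dim U)$ in $\cG(T)$.
\end{lemma}

\begin{proof}
Write $\cG:=\cG(T)$. For an $\LL$-subspace $G\le\LL^b$, put $\mu(G):=\dim_\K(\cG\cap G)$. As in~\eqref{eq:supermodular},
\[
\mu(G+G')+\mu(G\cap G')\ge\mu(G)+\mu(G').
\]

\emph{Choosing a stable subspace.}
The function $y\mapsto\max_G(\mu(G)-y\dim_\LL G)$ is convex and piecewise linear, with integer slopes between $-b$ and $0$. It has at most $b$ breakpoints. One of the $b+1$ intervals $[j(b+1),(j+1)(b+1)]$, for $0\le j\le b$, has no breakpoint in its interior. Hence some $G$ is a maximizer both at $y=d$ and at $y=d+b+1$, where $0\le d\le b(b+1)$. It follows that
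\begin{align}
\mu(G')-\mu(G)&\le d\,(\dim G'-\dim G)&&\text{for }G'\ge G,\label{eq:up}\\
\mu(G)-\mu(G')&\ge(d+b+1)(\dim G-\dim G')&&\text{for }G'\le G.\label{eq:down}
\end{align}
Inequality~\eqref{eq:down} shows that $\cG\cap G$ spans $G$. Inequality~\eqref{eq:up}, with $G'=\LL^b$, gives the codimension bound. It remains to show that $G$ has a basis over $\F_q$.

\emph{Small changes preserve $G$.}
Let $\sigma$ be an automorphism of $\LL$ with $\sigma\K=\K$. Suppose that it maps some subspace $\cG'\le\cG$ of codimension at most $b$ onto itself. Then
\[
\mu(\sigma G)\ge\dim_\K(\cG'\cap\sigma G)=\dim_\K(\cG'\cap G)\ge\mu(G)-b.
\]
Put $j:=\dim(G+\sigma G)-\dim G=\dim G-\dim(G\cap\sigma G)$. By~\eqref{eq:up}, supermodularity, and~\eqref{eq:down},
\[
dj\ge\mu(G+\sigma G)-\mu(G)\ge\mu(\sigma G)-\mu(G\cap\sigma G)\ge(d+b+1)j-b.
\]
Thus $j=0$, and $\sigma G=G$.

\emph{The available automorphisms.}
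Let $t\in\overline{\F}_q$. The substitution $\alpha_i\mapsto\alpha_i+t$ in a single variable preserves $\{\omega_Y\in\cG:Y_i=0\}$, which has codimension at most $b$. Adding $t$ to all of $\alpha_1,\ldots,\alpha_n,x$ preserves $\cG$, because translation preserves the polynomials of degree less than $k$. Raising the coefficients in $\overline{\F}_q$ to the $q$th power also preserves $\cG$.

All these automorphisms therefore preserve $G$. The group they generate contains every translation of each single variable, including $x$, so its fixed field is $\F_q$. Fact~\ref{fact:descent} completes the proof.
\end{proof}

\begin{lemma}[Differentiating a solution]\label{lem:petri}
If $\cG(T)$ spans $\LL^b$ over $\LL$, then every $f\in\cS(T)$ is constant.
\end{lemma}

\begin{proof}
Let $f\in\cS(T)$ and $\omega_Y\in\cG(T)$. Write $\partial_i:=\partial/\partial\alpha_i$, acting on polynomials through their coefficients, and write $f'$ for the derivative in $x$. Since $T$ has a basis over $\F_q$, the matrix $\partial_i\ev(f)$ lies in $T\otimes\K$. By the chain rule, it is obtained from $\ev(\partial_if)$ by adding $f'(\alpha_i)$ to row $i$. The matrix $Y$ is orthogonal to both $\partial_i\ev(f)$ and $\ev(\partial_if)$, so
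\[
\langle f'(\alpha_i),Y_i\rangle=0\qquad\text{for every }i.
\]
Hence the rational function $\langle f',\omega_Y\rangle$ has no finite poles. At infinity,
\[
\omega_Y=\sum_{j\ge0}x^{-j-1}\sum_i\alpha_i^jY_i
\]
vanishes to order at least $k+1$, while $\deg f'\le k-2$. Thus $\langle f',\omega_Y\rangle=0$. Since the dual solutions span $\LL^b$, we conclude that $f'=0$.

Suppose that a nonconstant solution exists, and let $f$ be one of least degree. Then $f=\tilde f(x^p)$, where $p$ is the characteristic. The polynomial $\tilde f$ is a nonconstant solution at the points $\alpha_1^p,\ldots,\alpha_n^p$. The solutions of degree at most $(\deg f)/p$ form the kernel of a matrix whose entries are polynomials in the points. The tuples $(\alpha_i^p)_i$ and $(\alpha_i)_i$ are each algebraically independent, so this kernel has the same dimension for both. The constant solutions are also the same. Hence there is a nonconstant solution at $(\alpha_i)_i$ of degree at most $(\deg f)/p$, a contradiction.
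\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $U$ from Lemma~\ref{lem:rigid}. Put $W:=U^\perp$ and $w:=\dim W$. Define $T/W$ by a matrix $B$ whose columns form a basis of $U$. Since $\langle XB,Y\rangle=\langle X,YB^{\mathsf T}\rangle$, multiplication by $B^{\mathsf T}$ identifies $\cG(T/W)$ with $\cG(T)\cap(U\otimes\LL)$. In particular, $\cG(T/W)$ spans $\LL^{b-w}$. By Lemma~\ref{lem:petri}, the generic solutions of $T/W$ are constant, so $h_k(T/W)\le b-w$.

Subtracting~\eqref{eq:index} for $T/W$ from~\eqref{eq:index} for $T$ gives
\[
0\le h_k(T)\le\dim T_W-(n-k)w+b(b+1)w+(b-w).
\]
This proves the first claim. Under the hypotheses of the second claim, the right-hand side is at most $b-(b+1)w$. Hence $w=0$, and the generic solutions of $T$ itself are constant.
\end{proof}

\section{Proof of the Reduction Theorem}\label{sec:finite}

We return to the curve $\cX$ and the space $E=\cL((k-1)P_\infty)$. For a tuple $P=(P_1,\ldots,P_n)$, let $A_T(P)$ be the matrix, in fixed bases, of the evaluation map $E^b\to\F_q^{n\times b}/T$. Its kernel is the space of \emph{solutions of $T$ at $P$}. Its entries are functions on $(\cX\setminus\{P_\infty\})^n$.

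\subsection{From Generic Points to Random Points}

Put $\Lambda:=\cL(b(k-1)P_\infty)$. A nonzero member of $\Lambda$ has fewer than $bk$ zeros in $\Omega$.

\begin{lemma}[Minors]\label{lem:minor}
As a matrix of functions, $A_T$ has rank at least $b\dim E-h_k(T)$. Each of its minors is the function defined by a tensor in $\Lambda^{\otimes n}$.
\end{lemma}

\begin{proof}
Choose a point $P_0\ne P_\infty$ over $\overline{\F}_q$, with local parameter $t$. The space $E\otimes\overline{\F}_q$ has a basis with expansions $f_j=t^{e_j}+O(t^{e_j+1})$, where the $e_j$ are distinct and less than $k$. In this basis, expand $A_T$ around $(P_0,\ldots,P_0)$ as a power series in $t_1,\ldots,t_n$. A column belonging to $f_j$ has no terms of degree less than $e_j$. Its part of degree $e_j$ is the column for the monomial $x^{e_j}$ at the points $t_1,\ldots,t_n$. Thus, each nonzero minor of the monomial matrix is the lowest-degree part of a minor of $A_T$. The kernel of the monomial matrix consists of generic solutions, so it has dimension at most $h_k(T)$.

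For the second claim, factor $A_T$ as a constant matrix times the matrix of the evaluation map $E^b\to\F_q^{n\times b}$. The latter has $b$ rows for each $i$, with entries that are values at $P_i$ of members of $E$. By the Cauchy--Binet formula, a minor of $A_T$ is a linear combination of products having at most $b$ such factors for each $i$. A product of at most $b$ members of $E$ lies in $\Lambda$.
\end{proof}

One nonzero minor gives a failure probability of order $bkn/N$. To obtain an exponentially small bound, we use a minor for every way of erasing a few coordinates. The next lemma is a counting form of the erase-and-restart arguments in~\cite{GZ23,AGL24}.

\begin{lemma}[Counting under erasures]\label{lem:count}
Let $\mathcal B\subseteq\Omega^n$, and put $d:=bk$. Suppose that, for every $I\subseteq[n]$ with $|I|<s$, some nonzero tensor in $\Lambda^{\otimes([n]\setminus I)}$ vanishes on $\mathcal B$. Then $|\mathcal B|\le\binom ns d^sN^{n-s}$.
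\end{lemma}

\begin{proof}
We use induction on $n$. The case $s=0$ is trivial. If $n<s$, taking $I=[n]$ gives a nonzero scalar that vanishes on $\mathcal B$, so $\mathcal B$ is empty.

Otherwise, let $\mathcal B_0\subseteq\Omega^{n-1}$ consist of the tuples that have an extension in $\mathcal B$, and let $\mathcal B_1$ consist of those with more than $d$ extensions. Using sets $I$ that contain $n$, we see that $\mathcal B_0$ satisfies the hypothesis with $s-1$ in place of $s$.

For $I\subseteq[n-1]$ with $|I|<s$, write the given tensor as $\sum_jF_j\otimes\lambda_j$, where the $\lambda_j$ form a basis of $\Lambda$. If $P\in\mathcal B_1$, then $\sum_jF_j(P)\lambda_j$ has more than $d$ zeros, so every $F_j(P)$ is zero. Some $F_j$ is nonzero, so $\mathcal B_1$ satisfies the hypothesis with $s$. The claim follows from $|\mathcal B|\le d|\mathcal B_0|+N|\mathcal B_1|$ and Pascal's rule.
\end{proof}

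\begin{proposition}[One system at random points]\label{prop:one}
Let $T$ have width at most $b$, and sample $P$ as in Theorem~\ref{thm:main}. Each of the following statements fails with probability at most $\pi$.
\begin{enumerate}
\item If $T$ is $r$-thin and $k\le n-r-b(s+b+1)$, then every solution of $T$ at $P$ is constant.
\item The solutions of $T$ at $P$ form a space of dimension at most
\[
\max_W\bigl(\dim T_W-(n-k)\dim W\bigr)+b(s+b^2+b).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds weaken as $b$ grows, so assume that $T$ has width $b$. For $|I|<s$, let $T^I$ be the system of length $n-|I|$ obtained by deleting the rows in $I$. Requiring those rows to lie in $W$ imposes at most $|I|(b-\dim W)$ conditions. Therefore,
\begin{equation}\label{eq:erase}
\dim(T^I)_W\le\dim T_W+|I|(b-\dim W).
\end{equation}
Every solution of $T$ is a solution of $T^I$.

Let $\mathcal B\subseteq\Omega^n$ be the set of tuples at which the statement in question fails. We claim that, at every $P\in\mathcal B$, the solution space of $T^I$ has dimension greater than $h_k(T^I)$.

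In Part~1, the system $T^I$ is $(r+|I|(b-1))$-thin by~\eqref{eq:erase}, and
\[
k\le(n-|I|)-\bigl(r+|I|(b-1)\bigr)-b(b+2).
\]
Theorem~\ref{thm:generic} shows that the constant solutions of $T^I$ already have dimension $h_k(T^I)$. A nonconstant solution adds one more dimension. In Part~2, Theorem~\ref{thm:generic} and~\eqref{eq:erase} give
\[
h_k(T^I)\le\max_W\bigl(\dim T_W-(n-k)\dim W\bigr)+|I|b+b^3+b^2+b,
\]
which is at most the stated bound. This proves the claim.

By Lemma~\ref{lem:minor}, a largest nonzero minor of $A_{T^I}$ now vanishes on $\mathcal B$. Lemma~\ref{lem:count} bounds the density of $\mathcal B$ by $\binom ns(bk/N)^s$. Finally, we condition on the points being distinct. This event has probability
\[
\prod_{i=0}^{n-1}\Bigl(1-\frac iN\Bigr)\ge\prod_{i=0}^{n-1}\Bigl(1-\frac in\Bigr)^{n/N}\ge e^{-n^2/N}.\qedhere
\]
\end{proof}

\subsection{Transferring the Property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
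\emph{Part~1.}
Put $k_1:=k+b(s+b+1)$, so that $k_1+3b+2<k^*(\cP^{\one})\le n$. For each $T\in\cF$, let $W$ be its $(n-k_1)$-core. Except with probability $|\cF|\pi$, Proposition~\ref{prop:one} shows that all the quotients $T/W$ have only constant solutions. In that case, every $X\in T$ contained in $C$ has all its rows in one coset of $W$. By Lemma~\ref{lem:second}, no such matrix is a witness.

\emph{Part~2.}
Apply Proposition~\ref{prop:one} to the quotients in~\eqref{eq:quotient}. A witness in $C^\circ$ would give one of them a nonzero solution with entries in $E^\circ$. Such a solution is not constant.

\emph{Part~3.}
We compare dimensions of solution spaces, as Yuan and Zhu~\cite{YZ26} do for LCL properties. Let $T$ and $U$ attain the minimum in~\eqref{eq:kappa}, and put $\Delta:=\dim T_U-(n-k)\dim U$. Since $\dim C^\circ\ge k-g-1$, the members of $T_U$ contained in $C^\circ$ form a space of dimension at least $\Delta-b(g+1)$.

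Every $V<U$ satisfies $\dim T_V-(n-k)\dim V\le\Delta-(k-\kappa)$. Apply Part~2 of Proposition~\ref{prop:one} to $T_W$ for each of the fewer than $q^b$ hyperplanes $W$ of $U$. Except with probability $q^b\pi$, each of these systems has a solution space of dimension at most
\[
\Delta-(k-\kappa)+b(s+b^2+b)\le\Delta-b(g+1)-b.
\]
Together, they contain fewer than $q^{\Delta-b(g+1)}$ solutions. Hence $C^\circ$ contains a member of $T_U$ with row space exactly $U$, which is a witness.
\end{proof}

\begin{remark}
For LCL properties, Part~2 holds for $C$ itself. A coordinate-wise system containing a nonzero constant matrix $\one v$ contains every matrix with rows in $\langle v\rangle$. It is therefore not $r$-thin for any $r<n$. We thus recover the threshold statements of~\cite{LMS25,YZ26}, with different parameters.
\end{remark}

\section{Proof of the Explicit Construction Theorem}\label{sec:explicit}

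\subsection{A Cauchy Matrix with Few Parameters}

Put $c_b:=(b+1)b^{2b+2}$, and let $\ell\ge1$ be an integer with $c_b\ell\le n-k$. Set
\[
m:=\lfloor(n-k)/\ell\rfloor-c_b,\qquad\ell_0:=n-k-m\ell\ge c_b\ell.
\]
Take indeterminates $\beta,\gamma,a_1,\ldots,a_{\lceil n/\ell\rceil},z_0,\ldots,z_m$. In this section, the evaluation points are
\[
\alpha_i:=a_{\lceil i/\ell\rceil}\,\beta^i\qquad(1\le i\le n).
\]
The $n-k$ \emph{check points} are $z_h\gamma^j$ for $1\le h\le m$ and $0\le j<\ell$, together with $z_0\gamma^j$ for $0\le j<\ell_0$. Let $H$ be the matrix with entry $1/(\zeta-\alpha_i)$ for each check point $\zeta$ and each $i\in[n]$. With $\omega_X$ defined as in~\eqref{eq:omega}, the equation $HX=0$ says that $\omega_X$ vanishes at every check point.

\begin{proposition}\label{prop:cauchy}
Let $T\le\F_q^{n\times b}$ be $r$-thin, where $r\le n-k-c_b\ell$. Over the field of rational functions in the indeterminates, the map $X\mapsto HX$ is injective on the span of $T$.
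\end{proposition}

Adding zero columns preserves thinness, so the proposition also covers smaller widths.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take $\ell:=\lfloor\eps n/c_b\rfloor$. The number $\nu$ of indeterminates is at most $2n/\ell+4=O_{b,\eps}(1)$. Multiply row $\zeta$ of $H$ by $\prod_i(\zeta-\alpha_i)$, so that its entries become polynomials of degree less than $n^2$. For each system in Proposition~\ref{prop:cauchy}, injectivity is then certified by a nonzero minor, which is a polynomial over $\F_q$ of degree less than $D:=2bn^3$. The differences between any two evaluation or check points are also nonzero polynomials of degree less than $D$.

Use Shoup's deterministic algorithm~\cite{Sho90} to construct $\F_Q=\F_q(\theta)$ of degree $D^\nu$ over $\F_q$, in time polynomial in $q$ and $D^\nu$. Substitute $\theta^{D^{j-1}}$ for the $j$th indeterminate. This Kronecker substitution turns each polynomial above into a nonzero polynomial in $\theta$ of degree less than $D^\nu$, so none of them vanishes. The specialized $H$ is therefore a Cauchy matrix, and its kernel is a generalized Reed--Solomon code of dimension $k$. This code contains no nonzero member of $T\otimes\F_Q$ for any system $T$ in Proposition~\ref{prop:cauchy}.

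Let $\cP$ be as in the theorem. By Lemma~\ref{lem:core}, the quotients in~\eqref{eq:quotient} are defined over $\F_q$. They are $(n-\kappa)$-thin, and $n-\kappa\le n-k-c_b\ell$. Hence the code contains no witness.
\end{proof}

\subsection{Difference Operators}

For the rest of the section, let $\K_0$ be an algebraic closure of $\F_q(\beta,\gamma)$. Put
\[
\K:=\K_0(a_1,\ldots,a_{\lceil n/\ell\rceil},z_0,\ldots,z_m),\qquad\LL:=\K(x).
\]
Let $S$ be the automorphism $f(x)\mapsto f(\gamma x)$ of $\LL$. Since $\gamma$ has infinite order, its fixed field is $\K$. The operators $\sum_j\lambda_jS^j$, with $\lambda_j\in\LL$, form the skew polynomial ring $\cD:=\LL[S]$. The \emph{order} of an operator is its degree in $S$. This ring has a division ring $\DD$ of left fractions, in which any finitely many elements have a common left denominator~\cite{Ore33}.

An element $R\in\cD^b$ has the form $\sum_j\rho_jS^j$, with \emph{coefficient vectors} $\rho_j\in\LL^b$. It defines the $\K$-linear map $\omega\mapsto\sum_j\langle\rho_j,S^j\omega\rangle$ from $\LL^b$ to $\LL$. We need the vector form of the folded Wronskian criterion.

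\begin{lemma}\label{lem:wronskian}
If $\omega_1,\ldots,\omega_h\in\LL^b$ are linearly independent over $\K$, then the vectors $(\omega_i,S\omega_i,\ldots,S^{h-1}\omega_i)$ are linearly independent over $\LL$. In particular, the kernel in $\LL$ of a nonzero operator in $\cD$ has $\K$-dimension at most the order of the operator.
\end{lemma}

\begin{proof}
Let $Z_e:=\{c\in\LL^h:\sum_ic_iS^j\omega_i=0\text{ for }0\le j<e\}$. Then $Z_{e+1}=Z_1\cap S(Z_e)$. If $Z_{e+1}=Z_e$, comparing dimensions gives $S(Z_e)=Z_e$. By Fact~\ref{fact:descent}, the space $Z_e\le Z_1$ then has a basis over $\K$, so it is zero. Hence the dimensions strictly decrease until they reach zero, and $Z_h=0$. For the last claim, take $b=1$. A nonzero operator of order less than $h$ that annihilates $\omega_1,\ldots,\omega_h$ would give a dependence among the rows of the nonsingular matrix $(S^j\omega_i)$.
\end{proof}

\subsection{Rigidity for Geometric Progressions}

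\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
For $0\le h\le m$, let $\cH_h$ be the $\K$-space of all $\omega_X$, with $X\in T\otimes\K$, that vanish on the progressions starting at $z_1,\ldots,z_h$. Put $\cH:=\cH_m$. We will show that
\begin{equation}\label{eq:goal}
\dim_\K\cH\le c_b\ell\le\ell_0.
\end{equation}
This suffices. Indeed, $\cH$ has a basis that does not involve $z_0$. Substituting $z_0$ for $x$ in Lemma~\ref{lem:wronskian} then shows that no nonzero member of $\cH$ vanishes on the last progression.

\paragraph{Choosing a stable subspace.}
For $e\ge0$, put
\[
\cR_e:=\{R\in\cD^b:R\text{ has order less than }\ell,\ \dim_\K R\cH\le e\},
\]
and let $M_e\le\DD^b$ be the left $\DD$-span of $\cR_e$. Define $e_0:=0$ and $e_{j+1}:=b^2(e_j+\ell)$. By induction, $e_j\le jb^{2j}\ell$. The $b+2$ spaces $M_{e_0}\le\cdots\le M_{e_{b+1}}$ have dimension at most $b$, so two consecutive ones coincide. We can therefore fix $e$ such that
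\begin{equation}\label{eq:window}
M:=M_e=M_{b^2(e+\ell)},\qquad b^2(e+\ell)\le c_b\ell.
\end{equation}
Let $\cN$ be the set of elements of $M\cap\cD^b$ of order less than $\ell$. Listing their coefficient vectors identifies $\cN$ with an $\LL$-subspace of $\LL^{b\ell}$.

\paragraph{The space $\cN$ has a basis over $\K_0$.}
Let $\sigma$ multiply one of the variables $a_c$ or $z_h$ by a nonzero $t\in\K_0$. Then $\cH\cap\sigma\cH$ has codimension at most $b\ell$ in $\cH$. For $a_c$, the intersection contains every $\omega_X\in\cH$ such that $X$ vanishes on the $c$th block of rows. For $z_h$ with $h\ge1$, both spaces have codimension at most $b\ell$ in the space obtained by dropping the checks on the $h$th progression. For $z_0$, the two spaces are equal.

The automorphism $\sigma$ commutes with $S$, so it acts on $\cD$ and $\DD$ through coefficients. If $R\in\cR_e$, then $(\sigma R)(\sigma\cH)$ has dimension at most $e$, so $\sigma R\in\cR_{e+b\ell}$. By~\eqref{eq:window}, we have $\sigma M\le M$, and equality follows by dimension.

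Multiplying all the $a_c$, all the $z_h$, and $x$ by the same $t$ also commutes with $S$. It preserves $\cH$, and hence $M$. It follows that $\cN$ is invariant under scaling each variable separately, including $x$. The fixed field of these scalings is $\K_0$. By Fact~\ref{fact:descent}, the space $\cN$ has a basis whose coefficient vectors lie in $\K_0^b$.

\paragraph{Every member of $\cN$ has a small image.}
We claim that $\cN\subseteq\cR_{b(e+\ell)}$. Let $R_1,\ldots,R_u\in\cR_e$ be a $\DD$-basis of $M$. Elements of $\cD^b$ of order $j$ whose leading coefficient vectors are independent over $\LL$ are independent over $\DD$. To see this, clear the denominators in a relation and examine its term of highest order. Consequently, the elements of $M\cap\cD^b$ of order less than $J$ form an $\LL$-space of dimension at most $uJ$.

Let $R\in\cN$. The $(u+1)(u\ell+1)$ elements $S^jR,S^jR_1,\ldots,S^jR_u$, for $0\le j\le u\ell$, have order less than $(u+1)\ell$. They are therefore dependent over $\LL$. This gives a relation
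\[
\Theta R=\Theta_1R_1+\cdots+\Theta_uR_u,
\]
where $\Theta,\Theta_1,\ldots,\Theta_u\in\cD$ have order at most $u\ell$ and are not all zero. Since the $R_i$ are independent, $\Theta\ne0$. The space $\Theta R\cH$ has dimension at most $ue$, so Lemma~\ref{lem:wronskian} gives $\dim_\K R\cH\le ue+u\ell$, as claimed.

\paragraph{Separating the poles.}
Let $R=\sum_{j<\ell}\rho_jS^j$ belong to the basis of $\cN$ over $\K_0$. Then
\[
R\omega_X=\sum_{j<\ell}\sum_{i=1}^n\frac{\langle\rho_j,X_i\rangle}{\gamma^jx-\alpha_i}.
\]
The poles $\alpha_i\gamma^{-j}$ are pairwise distinct. Hence $R\omega_X=0$ implies $\langle\rho_j,\omega_X\rangle=0$ for every $j$. Each $\rho_j$ is therefore orthogonal to a subspace of $\cH$ of codimension at most $b(e+\ell)$.

Let $W\le\K_0^b$ be the subspace orthogonal to all coefficient vectors of all the basis elements, and put $w:=\dim W$. At most $b$ of these vectors suffice to define $W$. Thus
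\[
\cH^W:=\cH\cap(W\otimes\LL)
\]
has codimension at most $b^2(e+\ell)$ in $\cH$. By~\eqref{eq:window}, the bound~\eqref{eq:goal} will follow once we show that $w=0$.

\paragraph{Every progression imposes $\ell w$ conditions.}
Suppose that $R\in\cD^b$ has order less than $\ell$ and annihilates $\cH^W$. Then $R\in\cR_{b^2(e+\ell)}$, so $R\in\cN$ by~\eqref{eq:window}. All its coefficient vectors are therefore orthogonal to $W$. By duality, the vectors
\[
(\omega,S\omega,\ldots,S^{\ell-1}\omega),\qquad\omega\in\cH^W,
\]
span $(W\otimes\LL)^\ell$ over $\LL$. In particular, $\dim_\K\cH^W\ge\ell w$. The same spanning statement holds for each of the larger spaces $\cH_h^W:=\cH_h\cap(W\otimes\LL)$.

For $h<m$, the space $\cH_h^W$ has a basis that does not involve $z_{h+1}$. Substituting $z_{h+1}$ for $x$ preserves the rank of the corresponding vectors, so
\[
\dim_\K\cH_{h+1}^W=\dim_\K\cH_h^W-\ell w.
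\]
Hence $\dim_\K\cH_0^W\ge(m+1)\ell w$. On the other hand, $T\otimes\K_0$ is $r$-thin by Lemma~\ref{lem:core}, so $\dim_\K\cH_0^W\le rw$. Since $(m+1)\ell>n-k-c_b\ell\ge r$, we conclude that $w=0$.
\end{proof}

\section*{AI Disclosure}
This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

\appendix

\section{Proof of Corollary~\ref{cor:channel}: Linear Channels}\label{app:channel}

\begin{proof}
Choose $b$ pairs $(A_j,A_j')\in\cA$. Let $T$ consist of the matrices with columns $c_1,\ldots,c_b$ for which some $y$ satisfies $A_jc_j=A_j'y$ for all $j$. Given $y$, each $c_j$ is determined modulo $\ker A_j$. Thus
\[
\dim T\le n'+b(1-\tau)n=br,\qquad\text{where }r:=n'/b+(1-\tau)n.
\]
The expression $\dim T_W-r\dim W$ is therefore no larger at $W=\F_q^b$ than at $W=0$. It follows that the $r$-core $W$ is a proper subspace.

Apply Proposition~\ref{prop:one} to $T/W$ for all $|\cA|^b$ choices of pairs. Except with probability $|\cA|^b\pi$, every solution of each quotient is constant. In that case, any $b$ codewords consistent with a common $y$ have a nontrivial linear combination in $\langle\one\rangle$. The codewords consistent with $y$ then span at most $b-1$ dimensions modulo $\one$, and at most $b$ in total.
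\end{proof}

\section{Proof of Corollary~\ref{cor:subspace}: Errors from a Union of Subspaces}\label{app:subspace}

\begin{proof}
Let $\F$ be the alphabet. For each choice of subspaces $V_0,\ldots,V_L$ from the union defining $\cE$, take the system
\[
T:=\{(y_1-y_0,\ldots,y_L-y_0):y_j\in V_j\}\le\F^{n\times L}.
\]
Let $\cU$ require the columns to be nonzero and pairwise distinct. After subtracting one codeword from an oversized list, we see that these data define $\cP$.

Let $T$ and $U$ attain the minimum in~\eqref{eq:kappa}. Put $r:=n-\kappa$ and $t:=\lfloor r\rfloor-L-2$. It suffices to show that $t\le\frac{L+1}{L}\rho n$, so assume that $t\ge1$. A basis of $U$ identifies $T_U$ with a system $T'\le\F^{n\times u}$, where $u\le L$. The member of $T_U$ corresponding to $X\in T'$ has columns $X\phi_1,\ldots,X\phi_L$, for fixed $\phi_j\in\F^u$. With $\phi_0:=0$, the vectors $\phi_0,\ldots,\phi_L$ are pairwise distinct.

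\paragraph{Projecting the system onto all matrices.}
For $W\le\F^u$, the choice of $T$ and $U$ gives
\[
\dim(T'^{\perp})_W=n\dim W-\bigl(\dim T'-\dim T'_{W^\perp}\bigr)\le(n-r)\dim W.
\]
By Lemma~\ref{lem:first}, some code of dimension $t$ contains no nonzero member of $T'^{\perp}$. Let $\Pi\in\F^{t\times n}$ be its generator matrix. Then $X\mapsto\Pi X$ maps $T'$ onto $\F^{t\times u}$. Choosing linear right inverses, we obtain linear maps $y_j:\F^{t\times u}\to V_j$ with
\[
\Pi y_j(Z)=\Pi y_0(Z)+Z\phi_j\qquad\text{for all }Z\in\F^{t\times u}\text{ and }0\le j\le L.
\]

\paragraph{Independent eigenspaces.}
For $1\le a\le u$, define $\Gamma_a\in\F^{t\times t}$ by $\Gamma_a\eta:=-\Pi y_0(Z)$, where $Z$ has column $a$ equal to $\eta$ and all other columns zero. Put
\[
\Xi_j:=\{\xi\in\F^t:\xi^{\mathsf T}\Pi V_j=0\},
\]
so that $\dim\Xi_j\ge t-\rho n$. The displayed identity shows that every $\xi\in\Xi_j$ satisfies $\xi^{\mathsf T}\Gamma_a=(\phi_j)_a\,\xi^{\mathsf T}$ for all $a$.

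The spaces $\Xi_j$ are independent. Otherwise, take a shortest relation among nonzero vectors from distinct spaces, and choose $a$ for which two of their eigenvalues differ. Applying $\Gamma_a$ minus one of these eigenvalues gives a shorter relation. Hence $(L+1)(t-\rho n)\le t$, which is the required bound.

Finally, if $\rho\le\frac{L}{L+1}(1-R-2\eps)$, then $\kappa\ge Rn+2\eps n-L-3\ge Rn+\eps n$ for large $n$. If the subspaces are defined over $\F_q$, so is $\cP$, and Theorem~\ref{thm:explicit} applies.
\end{proof}

\end{document}
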